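\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\per}{per}
\newcommand{\kk}{\Bbbk}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Koszul homology of higher Veronese algebras]{The Koszul homology algebra of a higher Veronese need not be generated by the lowest strand}
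\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 05E10, 20C15.}

\begin{abstract}
We show that in characteristic zero the Koszul homology algebra of the $c$-th Veronese subalgebra of a polynomial ring is generated by its lowest strand, for every number of variables, if and only if $c\le 2$. For $c\ge3$ and sufficiently many variables it has a minimal generator in strand $c-1$. The same holds for Segre products of $c$ polynomial rings. In at most three variables, generation by the lowest strand holds for every $c$ and over every field. We also show that the cycles of Bruns, Conca and R\"omer fail to generate the Koszul homology of $\mm^c$ for all $c\geq 3$, already in five variables.
\end{abstract}

\maketitle

\section{Introduction}

The Koszul homology of a standard graded algebra $R$ over a field $\kk$ is the graded-commutative algebra $H(R)=\Tor^{\Sym(R_1)}(R,\kk)$. Its \emph{$q$-th strand} is
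\[
\bigoplus_p H_p(R)_{p+q}.
\]
The strands form a grading of $H(R)$. Strand $0$ is $\kk$, and strand $1$ is called the \emph{lowest strand}.

Avramov asked whether the lowest strand generates $H(R)$ whenever $R$ is Koszul. A counterexample was given in \cite[Thm.~3.15]{BDGMS}. Conca, Katth\"an and Reiner \cite{CKR} proved that the answer is positive for the second Veronese subalgebra of a polynomial ring in characteristic zero, and they left the following open.

\begin{Question}\label{q:main}
Does the lowest strand generate $H(R)$ when $R$ is a Veronese subalgebra or a Segre product of polynomial rings?
\end{Question}

Recently Sam, VandeBogert and Weyman \cite[\S1]{SVW} proved the analogous statement for the three classical families of determinantal rings in characteristic zero. This gives a positive answer for Segre products with two factors. Both papers rely on explicit descriptions of $H(R)$ as a representation, which are not available in higher degree. The purpose of this paper is to show that, when the number of variables is unrestricted, these two are the \emph{only} nontrivial cases with a positive answer. We also extend the theorem of \cite{CKR} to all degrees and all fields when there are few variables, and we disprove the description of the generators suggested in \cite[Rem.~3.5]{BCR}.

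The obstruction is that strand $c-1$ of the $c$-th Veronese is too long to consist of products. Long classes are supplied by the constructions of Green and Lazarsfeld \cite[Appendix]{G} and of Ein, Erman and Lazarsfeld \cite{EL,EEL}. The difficulty is to show that the lower strands are short. Ein and Lazarsfeld conjectured that their nonvanishing range is optimal, but the vanishing theorems of Park \cite{P} and Kemeny \cite{K} are designed for a fixed number of variables and large $c$. We treat the opposite regime, and find the length of every strand to leading order. Our tool is the Laplacian of the Koszul complex. For $c=2$ it was diagonalized by Friedman and Hanlon \cite{FH} and by Dong and Wachs \cite{DW}. For $c\ge3$ we only estimate it, using operators that approximately satisfy the canonical anticommutation relations.

\section{The set-up and statement of the results}

Let $V=V_1\oplus\dots\oplus V_s$ have a basis $x_1,\dots,x_n$ compatible with the decomposition, and put $S=\Sym(V)$. Fix positive integers $\cb=(c_1,\dots,c_s)$ with sum $c$, and set
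\[
W=\Sym^{c_1}V_1\otimes\dots\otimes\Sym^{c_s}V_s\subseteq S_c,\qquad R=\kk[W]\subseteq S .
\]
For $s=1$ this is the Veronese subalgebra $S^{(c)}$. For $\cb=(1,\dots,1)$ it is a Segre product with $c$ factors.

Let $K=S\otimes\ext W$ be the Koszul complex, with differential $\partial$. We write $K_{p,j}=S_j\otimes\ext^pW$ and $H_{p,j}$ for the homology there, and we call $j$ the \emph{coefficient degree}. The $q$-th strand of $H(R)$ is a direct summand of $H_{*,qc}$, and equals it when $s=1$. The group $\GG=\prod_i\GL(V_i)$ acts on everything. All our statements are unaffected by field extension.

\begin{Theorem}\label{thm:main}
Let $\operatorname{char}\kk=0$ and $c\ge3$.
\begin{enumerate}
\item[(i)] If all $\dim V_i$ are sufficiently large, then strand $c-1$ of $H(R)$ is not contained in the subalgebra generated by the strands $1,\dots,c-2$.
\item[(ii)] If $n\ge100c^7$, then $H(S^{(c)})$ is not generated by its lowest strand.
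\end{enumerate}
\end{Theorem}

\begin{Corollary}
Let $\operatorname{char}\kk=0$ and fix $\cb$. Then $H(R)$ is generated by its lowest strand for all $V_1,\dots,V_s$ if and only if $c\le2$. Moreover, no fixed number of strands generates the Koszul homology of all Veronese algebras, or of all Segre products.
\end{Corollary}

\begin{proof}
For $c=1$ we have $H(R)=\kk$. The case $\cb=(2)$ is \cite{CKR}, and the case $\cb=(1,1)$ is \cite{SVW}. The rest follows from Theorem~\ref{thm:main}(i).
\end{proof}

The main step is a vanishing theorem. Put
\[
\Lambda=\max_i\frac{c_i\dim W}{\dim V_i}.
\]
This is the largest exponent of a variable in the product of all monomials of $W$. Thus $\Lambda\le\binom{n+c-1}{c-1}$, with equality for $s=1$.

\begin{Theorem}\label{thm:vanishing}
Let $\operatorname{char}\kk=0$ and $c\ge3$. For each $j$ there is a constant $C$, depending only on $c$ and $j$, such that
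\[
H_{p,j}\ne0\quad\Longrightarrow\quad p\le\Big\lfloor\frac{j}{c-1}\Big\rfloor\Lambda+Cn^{c-3/2}.
\]
\end{Theorem}

\begin{Example}
For $s=1$ the leading term is optimal, by the monomial method of \cite{EEL}. One may compute $H$ modulo $x_1^c,\dots,x_n^c$. Write $j=\nu(c-1)+b$ with $0\le b<c-1$, and let $f=(x_1\cdots x_\nu)^{c-1}x_{\nu+1}^b$. Let $\omega$ be the wedge of all nonzero monomials of degree $c$ that annihilate $f$. Then $f\otimes\omega$ is a cycle of homological degree $\nu\Lambda+O(n^{c-2})$. It is not a boundary, because every divisor of $f$ of degree $c$ already occurs in $\omega$.

For instance, the lowest strand of $H(S^{(3)})$ has length asymptotic to $n^2/2$. The second strand has length asymptotic to $3n^2/2$, which is more than twice as much. For $c=2$ there is no such effect, since $\lfloor qc/(c-1)\rfloor=2q$ is additive in $q$.
\end{Example}

Some hypothesis on the number of variables is needed in Theorem~\ref{thm:main}.

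\begin{Theorem}\label{thm:few}
Let $\kk$ be any field.
\begin{enumerate}
\item[(i)] If $c\ge n\ge2$, then the highest strand $n-1$ of $H(S^{(c)})$ is spanned by products of $n-1$ classes from the lowest strand.
\item[(ii)] If $n\le3$, or if $n=4$ and $c\le4$, then $H(S^{(c)})$ is generated by its lowest strand.
\end{enumerate}
\end{Theorem}

For $s=1$, $K$ is the Koszul complex of $\mm^c$, where $\mm=(x_1,\dots,x_n)$. Given $1\le e\le c$, forms $a_0,\dots,a_t\in S_e$ and forms $b_1,\dots,b_t\in S_{c-e}$, Bruns, Conca and R\"omer \cite[Lemma 3.4]{BCR} define the cycle
\begin{equation}\label{eq:BCR}
\sum_{\sigma\in\Symm_{t+1}}\sgn(\sigma)\,a_{\sigma(0)}\otimes b_1a_{\sigma(1)}\wedge\dots\wedge b_ta_{\sigma(t)}\in K_{t,e}.
\end{equation}
For $t=0$ this includes the variables. They suggest that these cycles might generate the algebra of all cycles. For $c=2$ in characteristic zero this is proved in \cite{CKR}.

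\begin{Theorem}\label{thm:BCR}
Let $\operatorname{char}\kk=0$, $s=1$, $c\ge3$ and $n\ge5$. Then $H_{9,2}$ is not contained in the subalgebra generated by the classes of the cycles \eqref{eq:BCR}.
\end{Theorem}

We have not found the exact threshold in $n$, and the bound in Theorem~\ref{thm:main}(ii) is not meant to be sharp. We leave two questions open.

\begin{Question}
For given $c\ge3$, what is the least $n$ for which $H(S^{(c)})$ is not generated by its lowest strand? Is it bounded independently of $c$?
\end{Question}

\begin{Question}
For $c\geq 3$ and in characteristic zero, is $H(S^{(c)})$ always generated by the strands $1,\dots,c-1$?
\end{Question}

\section{Bounding the length of a strand}\label{sec:vanishing}

In this section we prove Theorem~\ref{thm:vanishing}. We may take $\kk=\mathbb{R}$. The letter $C$ denotes various constants depending only on $c$ and $j$.

Give $S$ the inner product for which the elements $x^\alpha/\sqrt{\alpha!}$ are orthonormal, and let $\MM_d$ be the set of those of degree $d$. The adjoint of multiplication by $f$ is the differential operator $f^*=f(D_1,\dots,D_n)$, where $D_a=\partial/\partial x_a$. The adjoint of the multiplication map $S_d\otimes S_{j-d}\to S_j$ is
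\[
\Delta(f)=\sum_{u\in\MM_d}u\otimes u^*(f),\qquad\text{and}\qquad \Delta^*\Delta=\sum_{u\in\MM_d}uu^*=\binom jd\quad\text{on }S_j .
\]
Give $K$ the induced inner product, and let $\pi\colon S_c\to W$ be the orthogonal projection. For $f\in S_c$, let $\epsilon(f)$ be exterior multiplication by $\pi f$, and let $\iota(f)$ be its adjoint. Then
\[
\epsilon(f)\iota(f')+\iota(f')\epsilon(f)=\langle\pi f,\pi f'\rangle.
\]
For $g,h\in S_{c-d}$ we define three operators on $K$, where $u$ and $v$ run over $\MM_d$:
\[
T(g)=\sum_u u^*\epsilon(gu),\qquad
X(g,h)=\sum_{u,v}vu^*\epsilon(gu)\iota(hv),\qquad
Y(g,h)=\sum_{u,v}\langle\pi(gu),\pi(hv)\rangle\,vu^* .
\]
The map $g\otimes z\mapsto T(g)z$ is $\GG$-equivariant, and $T(1)=\partial^*$.

\begin{Lemma}\label{lem:identities}
For $g,h\in S_{c-d}$ one has
\begin{align}
X(g,h)&=Y(g,h)-T(h)^*T(g),\label{eq:XY}\\
T(g)T(h)^*&=\sum_{e=0}^{d}\sum_{w\in\MM_e}X(gw,hw).\label{eq:wick}
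\end{align}
\end{Lemma}

\begin{proof}
The first identity is the anticommutation relation for $\epsilon$ and $\iota$. For the second, start from $T(g)T(h)^*=\sum_{u,v}u^*v\,\epsilon(gu)\iota(hv)$. The Leibniz rule gives the operator identity
\[
u^*v=\sum_e\sum_{w\in\MM_e}w^*(v)\,\big(w^*(u)\big)^*.
\]
Now apply $\sum_{u\in\MM_d}w^*(u)\otimes u=\sum_{u'\in\MM_{d-e}}u'\otimes wu'$ to the sums over both $u$ and $v$.
\end{proof}

On $K_{*,j}$ we abbreviate $\kappa_d=\binom jd\binom cd$.

\begin{Lemma}\label{lem:JM}
On $K_{*,j}$ we have $Y(g,g)\ge0$ and $\|Y(g,h)\|\le\kappa_d\|g\|\|h\|$ for $g,h\in S_{c-d}$. If $g_1,\dots,g_t\in S_{c-d}$ are orthonormal, then
\[
\sum_iX(g_i,g_i)\ge-\kappa_d\dim S_d,\qquad
\sum_iT(g_i)^*T(g_i)\le\kappa_d\,(t+\dim S_d).
\]
\end{Lemma}

\begin{proof}
We may assume $j\ge d$. Write $Y(g,h)=Q(h)^*Q(g)$, where $Q(g)z=\sum_u\pi(gu)\otimes u^*z$. The map $Q(g)$ is a composite of $\Delta$, multiplication by $g$ from $S_d$ to $S_c$, and $\pi$. Hence $\|Q(g)\|^2\le\kappa_d\|g\|^2$, which gives the claims about $Y$.

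Put $U=S_d$. View $\ext^pW$ inside $S_c^{\otimes p}$ and apply $\Delta$ in every factor. After rescaling, this embeds $K_{p,j}$ isometrically into
\[
(U\otimes S_{j-d})\otimes(U\otimes S_{c-d})^{\otimes p}.
\]
Number the factors $0,1,\dots,p$. Let $\tau_k$ swap the copies of $U$ in factors $0$ and $k$. Let $P_k$ be the orthogonal projection onto the span of the $g_i$ in the $k$-th copy of $S_{c-d}$. The operator $\epsilon(f)\iota(f')$ is the derivation extending $w\mapsto\langle f',w\rangle\pi f$. It follows that $\sum_iX(g_i,g_i)$ is $\kappa_d$ times the compression of $\sum_k\tau_kP_k$ to $K_{p,j}$.

The $P_k$ commute with each other and with all the swaps. On a joint eigenspace of the $P_k$, our operator is therefore $\sum_{k\in J}\tau_k$ for some subset $J$. This is a Jucys--Murphy element, and its eigenvalues on a Specht module are contents of boxes of the corresponding partition (see \cite{OV}). By Schur--Weyl duality only partitions with at most $\dim U$ rows occur, so all eigenvalues exceed $-\dim U$. This proves the bound for $X$. The bound for $T$ now follows from \eqref{eq:XY}.
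\end{proof}

Write $T_a=T(x_a)$. This operator lowers the coefficient degree by $c-1$. We first show that the $T_a$ control the homological degree of a harmonic element.

\begin{Lemma}\label{lem:harmonic}
If $z\in K_{p,j}$ is a unit vector with $\partial z=\partial^*z=0$, then
\[
p\le\sum_{a=1}^n\|T_az\|^2+\sum_{d=1}^{c-2}\kappa_d\dim S_d .
\]
\end{Lemma}

\begin{proof}
Taking $g=h=1$ in \eqref{eq:wick} gives
\[
0=\|\partial z\|^2=\sum_{e=0}^c\sum_{w\in\MM_e}\langle X(w,w)z,z\rangle .
\]
The term $e=c$ equals $p$. By \eqref{eq:XY} and the positivity of $Y$, the term $e=0$ is at least $-\|\partial^*z\|^2=0$, and the term $e=1$ is at least $-\sum_a\|T_az\|^2$. Lemma~\ref{lem:JM} bounds the remaining terms.
\end{proof}

Let $E_{ab}=\sum_{w\in\MM_{c-1}}\epsilon(x_aw)\iota(x_bw)$. This is the derivation of $\ext W$ extending $\pi x_aD_b$. If $x_a$ and $x_b$ lie in the same $V_i$, it is the usual action of the Lie algebra of $\GG$. Otherwise it is zero.

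\begin{Lemma}\label{lem:CAR}
On $K_{*,j}$ we have $T_aT_b^*+T_b^*T_a=E_{ab}+Z_{ab}$, where
\[
\|Z_{ab}\|\le\delta_j:=\kappa_{c-1}+c\sum_{d=1}^{c-2}\kappa_d\,(2\dim S_{c-1-d}+\dim S_d)\le Cn^{c-2}.
\]
On $K_{*,0}$ we have $T_aT_b^*=E_{ab}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:identities},
\[
Z_{ab}=Y(x_a,x_b)+\sum_{d=1}^{c-2}\ \sum_{w\in\MM_{c-1-d}}\Big(Y(x_aw,x_bw)-T(x_bw)^*T(x_aw)\Big).
\]
For fixed $a$ and $d$, the elements $x_aw$ are orthogonal and have squared norm at most $c$. The bound follows from Lemma~\ref{lem:JM} and the Cauchy--Schwarz inequality. On $K_{*,0}$ both $T_a$ and $Z_{ab}$ vanish.
\end{proof}

For a set $J$ of indices, let $\GG_J=\prod_i\GL\big(V_i\cap\langle x_a:a\in J\rangle\big)$.

\begin{Lemma}\label{lem:casimir}
Let $N\subseteq\ext W$ be a $\GG_J$-submodule whose weight vectors have degree at most $L$ in each $x_a$ with $a\in J$. Then for all $y_a\in N$,
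\[
\sum_{a,b\in J}\langle E_{ab}y_b,y_a\rangle\le(L+n-1)\sum_{a\in J}\|y_a\|^2 .
\]
\end{Lemma}

\begin{proof}
The matrix $(E_{ab})$ is self-adjoint and block diagonal, so we may assume $\GG_J=\GL_t$. As an operator on $(\mathbb{R}^t)^*\otimes N$, it is $-\sum_{a,b}E_{ba}\otimes E_{ab}$. The Casimir element acts on the irreducible module of highest weight $\mu$ by $\sum_i\mu_i(\mu_i+t+1-2i)$. Consider such a summand of $N$, and the summand of its tensor product with $(\mathbb{R}^t)^*$ obtained by lowering $\mu_i$ by one. Comparing Casimir eigenvalues, our operator acts there by $\mu_i+t-i\le L+n-1$.
\end{proof}

Summing the errors $Z_{ab}$ over all variables would cost too much. So we treat a few variables by Lemma~\ref{lem:CAR}, and the others by a highest weight argument.

\begin{Lemma}\label{lem:heavy}
Let $A$ be a set of indices, and let $\theta_j$ be the norm of $\sum_{a\in A}T_a^*T_a$ on $K_{*,j}$. Then $\theta_j=0$ for $j<c-1$, and otherwise
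\[
\theta_j\le\theta_{j-c+1}+\Lambda+n+|A|\,\delta_{j-c+1}.
\]
\end{Lemma}

\begin{proof}
The number $\theta_j$ is the squared norm of the map $(y_a)_{a\in A}\mapsto\sum_aT_a^*y_a$, where $y_a\in K_{*,j-c+1}$. By Lemma~\ref{lem:CAR},
\[
\Big\|\sum_aT_a^*y_a\Big\|^2=\sum_{a,b}\langle E_{ab}y_b,y_a\rangle+\sum_{a,b}\langle Z_{ab}y_b,y_a\rangle-\sum_{a,b}\langle T_ay_b,T_by_a\rangle .
\]
Suppose $\sum\|y_a\|^2=1$. The first sum is at most $\Lambda+n$, by Lemma~\ref{lem:casimir} with $N=\ext W$. The second is at most $\delta_{j-c+1}(\sum\|y_a\|)^2\le|A|\,\delta_{j-c+1}$. The absolute value of the third is at most $\sum_{a,b}\|T_ay_b\|^2\le\theta_{j-c+1}$.
\end{proof}

\begin{Lemma}\label{lem:light}
Let $z\in K_{p,j}$ be a unit highest weight vector for $\GG$, and let $k\geq 1$. Let $B$ index the variables that are not among the first $k$ of their $V_i$. Then
\[
\sum_{a\in B}\|T_az\|^2\le\binom j{c-1}\Big(\frac{cp+j}{k}+n\Big).
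\]
\end{Lemma}

\begin{proof}
We may assume $j\ge c-1$. The weight of $z$ is dominant and has total degree $cp+j$. So its entries indexed by $B$ are at most $L=(cp+j)/k$. Since $z$ is also a highest weight vector for $\GG_B$, the same bound holds for every weight of the $\GG_B$-module $N_0$ generated by $z$. The elements $T_au^*z'$ with $a\in B$, $u\in\MM_{j-c+1}$ and $z'\in N_0$ span a $\GG_B$-submodule of $\ext W$. Its weights have entries at most $L+1$ on $B$.

Fix $u$ and put $y_a=T_au^*z\in K_{*,0}$. Lemmas~\ref{lem:CAR} and~\ref{lem:casimir} give
\[
\sum_{a\in B}\|y_a\|^2=\Big\langle u^*z,\sum_{a\in B}T_a^*y_a\Big\rangle\le\|u^*z\|\Big((L+n)\sum_{a\in B}\|y_a\|^2\Big)^{1/2}.
\]
Hence $\sum_{a\in B}\|T_au^*z\|^2\le(L+n)\|u^*z\|^2$. Now sum over $u$. As $u^*$ commutes with $T_a$, we have $\sum_u\|T_au^*z\|^2=\|T_az\|^2$, while $\sum_u\|u^*z\|^2=\binom j{c-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
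The space $\ker\partial\cap\ker\partial^*$ in $K_{p,j}$ is a $\GG$-module isomorphic to $H_{p,j}$. If it is nonzero, it contains a unit highest weight vector $z$. Let $B$ be as in Lemma~\ref{lem:light} and let $A$ be its complement, so that $|A|\le ck$. Lemmas~\ref{lem:harmonic}, \ref{lem:heavy} and~\ref{lem:light} give
\[
p\le\Big\lfloor\frac j{c-1}\Big\rfloor\Lambda+Ckn^{c-2}+\frac{Cp}{k},
\]
where we used $n\le n^{c-2}$. Take $k=\lceil\sqrt n\,\rceil$. Once $k\ge2C$, this shows first that $p=O(n^{c-1})$, and then that the last two terms are $O(n^{c-3/2})$. The finitely many smaller $n$ are absorbed in the constant.
\end{proof}

\section{A class that is too long to be a product}\label{sec:long}

We use two constructions, valid over any field. For a linear form $\ell$ lying in some $V_i$, put $W_\ell=W\cap\ell S$. If $F=\ell G\in W_\ell$ and $\omega\in\ext^tW_\ell$, then
\[
\zeta(F,\omega)=\ell^{-1}\partial(F\wedge\omega)\in K_{t,c-1}
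\]
is a cycle. Products of such cycles go back to \cite[Appendix]{G}.

Next, for linearly independent $F_1,\dots,F_r\in W$ there is a map of differential graded algebras
\begin{equation}\label{eq:reduce}
K\longrightarrow S/(F_1,\dots,F_r)\otimes\ext\big(W/\langle F_1,\dots,F_r\rangle\big).
\end{equation}
It is a quasi-isomorphism if the $F_a$ form a regular sequence. If $F$ is one of the $F_a$, it sends $\zeta(F,\omega)$ to $G\otimes\omega$.

\begin{Proposition}\label{prop:long}
Let $\operatorname{char}\kk=0$, $c\geq 3$, and $\dim V_i>c_i$ for all $i$. Let $\ell_1,\dots,\ell_c$ consist of the first $c_i$ variables of each $V_i$, and put $I=\sum_aW_{\ell_a}$. Then strand $c-1$ of $H(R)$ is nonzero in homological degree $\dim I-c$.
\end{Proposition}

\begin{proof}
Take $\kk=\mathbb{C}$. Let $S'$ be the polynomial ring on the first $c_i+1$ variables of each $V_i$. Write $W=W'\oplus W''$, where $W'=W\cap S'$ and $W''$ is spanned by the other monomials. On the $c$-dimensional variety $\mathbb{X}=\prod_i\mathbb{P}^{c_i}$ the forms $\ell_a$ cut out a single point $P$.

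Choose general $G_a\in S'$ with $F_a=\ell_aG_a\in W'$. By Bertini's theorem, $F_1,\dots,F_c$ cut out a finite reduced set $\Gamma\subset\mathbb{X}$. The form $G=G_1\cdots G_c$ has multidegree $(c-1)\cb$, and it vanishes on $\Gamma\setminus\{P\}$ but not at $P$. Choose $F_0\in W'$ with no zero on $\Gamma$.

We claim that $G\notin(F_0,\dots,F_c)S'$. Otherwise some form of multidegree $(c-2)\cb$ vanishes on $\Gamma\setminus\{P\}$ but not at $P$. Multiply it by a form of multidegree $\cb-(1,\dots,1)$ not vanishing at $P$. We get a section of $\omega_{\mathbb X}\otimes\mathcal{O}(\cb)^{\otimes c}$ that vanishes at all points of $\Gamma$ but one. This is impossible by the Cayley--Bacharach theorem \cite{GH}.

Choose $\omega_a\in\ext W_{\ell_a}$ such that $\omega_1\wedge\dots\wedge\omega_c$ spans the top exterior power of $I/\langle F_1,\dots,F_c\rangle$. The cycle $\prod_a\zeta(F_a,\omega_a)$ lies in strand $c-1$ and has homological degree $\dim I-c$. Map it to the complex
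\[
S'/(F_0,\dots,F_c)\otimes\ext\big(W'/\langle F_0,\dots,F_c\rangle\big)\otimes\ext W'',
\]
whose differential is zero on $W''$. Since $W'=(I\cap W')\oplus\kk F_0$, the image is $G\otimes\omega'\otimes\omega''$, where $\omega'$ spans the top exterior power and $\omega''\ne0$. This element is nonzero by the claim. It is not a boundary, since no boundary involves the top exterior power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Setting variables to zero shows that the Koszul homology for smaller spaces $V_i$ is a bigraded algebra retract of that for larger ones. So it suffices to treat $\dim V_i=c_it$ for one large $t$. Then $\Lambda=\dim W/t$ has order of growth $t^{c-1}$, and
\[
\frac{\dim W/I}{\dim W}=\prod_i\binom{c_it-1}{c_i}\Big/\binom{c_it+c_i-1}{c_i}=1-\frac ct+O(t^{-2}).
\]
Thus the class in Proposition~\ref{prop:long} has homological degree $c\Lambda+O(t^{c-2})$.

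For $1\le q\le c-2$ we have $\lfloor qc/(c-1)\rfloor=q$. By Theorem~\ref{thm:vanishing}, a nonzero product in strand $c-1$ of classes from lower strands has homological degree at most $(c-1)\Lambda+O(t^{c-3/2})$. For large $t$ this is too small.

(ii) We keep track of the constants for $s=1$ and $j=c$. Here $\dim S_{c-r}\le(c/n)^{r-1}\Lambda$ for $1\le r\le c$, and so
\[
\sum_{d=1}^{c-2}\binom cd^2\dim S_d\le\frac{2c^5\Lambda}n,\qquad
\delta_1\le3c^2\dim S_{c-2}\le\frac{3c^3\Lambda}n .
\]
Suppose $H_{p,c}\ne0$. Lemmas~\ref{lem:harmonic}, \ref{lem:heavy} and~\ref{lem:light}, with $k=|A|=8c^3$, give
\[
p\le\Lambda+(c+1)n+(24c^6+2c^5)\frac\Lambda n+\frac{p+1}{8c}.
\]
Since $n+1\le2\Lambda/n$, we obtain
\[
(p+1)\Big(1-\frac1{8c}\Big)\le\Lambda\Big(1+\frac{25c^6}n\Big)\le\Lambda\Big(1+\frac1{4c}\Big),
\]
and hence $p<(1+\frac1{2c})\Lambda$. A nonzero product of $c-1$ classes from the lowest strand thus has homological degree less than $(c-\frac12)\Lambda$. On the other hand $\dim S_{c-1}\ge(1-c/n)\Lambda$, so
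\[
\dim I-c\ \ge\ c\dim S_{c-1}-\binom c2\dim S_{c-2}-c\ >\ \Big(c-\frac12\Big)\Lambda. \qedhere
\]
\end{proof}

\section{Generation in few variables}

In this section we prove Theorem~\ref{thm:few}. Let $s=1$ and $c\ge2$, and let $\kk$ be algebraically closed of any characteristic. Put $N=\dim W$.

Apply \eqref{eq:reduce} to a regular sequence of length $n$. The quotient of $S$ is Artinian Gorenstein with socle in degree $n(c-1)$, so multiplication makes the resulting complex self-dual. Hence $H_{*,j}=0$ for $j>n(c-1)$, and
\begin{equation}\label{eq:duality}
H_{p,j}\times H_{N-n-p,\,n(c-1)-j}\longrightarrow H_{N-n,\,n(c-1)}\cong\kk
\end{equation}
is a perfect pairing. This is the duality of Avramov and Golod, compare \cite[\S4]{BCR}. We call a generator of the target a \emph{top class}. To show that certain products span a strand, it suffices to show that every nonzero class $\alpha$ of complementary degree pairs nontrivially with one of them.

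Say that a cycle $\alpha$ is \emph{detected in codimension $r$} if there is a regular sequence $F_a=\ell_aG_a$ in $W$, for $1\le a\le r$ and with $\ell_a$ linear, such that $\alpha$ is not a boundary in
\[
K'=S/(\ell_1,\dots,\ell_r)\otimes\ext\big(W/\langle F_1,\dots,F_r\rangle\big).
\]

\begin{Lemma}\label{lem:detect}
Let $\alpha\in K_{p,j}$ be a cycle detected in codimension $r<n$. Then there are cycles $\zeta_1,\dots,\zeta_r$ of coefficient degree $c-1$, and a cycle $\gamma$ of coefficient degree $(n-r)(c-1)-j$ involving only $n-r$ linear forms, such that $\alpha\gamma\zeta_1\cdots\zeta_r$ is a top class.
\end{Lemma}

\begin{proof}
Choose general linear forms $y_1,\dots,y_{n-r}$, and identify $S/(\ell_1,\dots,\ell_r)$ with $S'=\kk[y_1,\dots,y_{n-r}]\subseteq S$. Put $I=\sum_aW_{\ell_a}$. Then
\[
H(K')=H\big(S'\otimes\ext S'_c\big)\otimes\ext\big(I/\langle F_1,\dots,F_r\rangle\big).
\]
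By \eqref{eq:duality} for $S'$, there are a cycle $\gamma\in S'\otimes\ext S'_c$ and elements $\omega_a\in\ext W_{\ell_a}$ such that $\alpha\gamma\omega_1\cdots\omega_r$ is a top class of $K'$. Put $\zeta_a=\zeta(F_a,\omega_a)$.

Multiplication by $G=G_1\cdots G_r$ is a chain map from $K'$ to the target of \eqref{eq:reduce}. Reduce further modulo $y_1^c,\dots,y_{n-r}^c$. Then $\alpha\gamma\zeta_1\cdots\zeta_r$ becomes $G\,(y_1\cdots y_{n-r})^{c-1}$ tensored with a generator of the top exterior power. This coefficient is the determinant of the diagonal matrix expressing $(F_1,\dots,F_r,y_1^c,\dots,y_{n-r}^c)$ in terms of $(\ell_1,\dots,\ell_r,y_1,\dots,y_{n-r})$. It therefore generates the socle, see \cite[\S2.3]{BH}.
\end{proof}

\begin{Lemma}\label{lem:low}
A nonzero cycle $\alpha\in K_{p,j}$ with $j<c$ is detected in every codimension $r<n$.
\end{Lemma}

\begin{proof}
There are no boundaries of coefficient degree less than $c$. Let each of $F_1,\dots,F_{n-1}$ be a product of $c$ general linear forms. They define a reduced set $\Gamma\subset\mathbb{P}^{n-1}$, on which no nonzero form of degree less than $c$ vanishes. Since \eqref{eq:reduce} is a quasi-isomorphism, the image of $\alpha$ in $S_j\otimes\ext^p(W/\langle F_1,\dots,F_{n-1}\rangle)$ is nonzero. So it is nonzero at some point of $\Gamma$. This point is cut out by linear factors $\ell_a$ of the $F_a$, and $F_1,\dots,F_r$ detect $\alpha$.
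\end{proof}

\begin{Lemma}\label{lem:quartic}
If $n=c=4$, then every cycle $\alpha\in K_{p,4}$ that is not a boundary is detected in codimension $2$.
\end{Lemma}

\begin{proof}
For $P\in V^*$, let $\alpha(P)\in\ext^pW$ be obtained by evaluating the coefficients at $P$. Let $\iota_P$ be contraction with evaluation at $P$. The cycle condition says that $\iota_P\alpha(P)=0$ for all $P$. Put
\[
\Phi(P,Q)=\iota_Q\alpha(P)+\iota_P\alpha(Q)\in\ext^{p-1}W .
\]
This expression vanishes for boundaries. Conversely, the evaluations span $W^*$. So if $\Phi$ vanished identically, then $\alpha\in W\otimes\ext^pW$ would be an alternating tensor, that is, a boundary. Hence $\Phi(P,Q)\ne0$ for some linearly independent $P,Q$.

Let $I\subset W$ be the space of quartics vanishing on the line $PQ$. It has dimension $30$. The Veronese ideal is generated by quadrics, so $H_{0,8}=H_{1,8}=0$, and \eqref{eq:duality} gives $p\le29$. As $p-1\le\dim I-2$, we have $\Phi(P,Q)\wedge\ext^2I\ne0$.

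Now $\ext^2I$ is spanned by the elements $\ell_1G_1\wedge\ell_2G_2$ with $\ell_1,\ell_2$ vanishing on the line, and a general such pair is a regular sequence. So for some regular sequence $F_1,F_2$ of this form, $\Phi(P,Q)$ is nonzero modulo $F_1,F_2$. The expression $\Phi(P,Q)$ is defined on $K'$ and vanishes on its boundaries. Thus $\alpha$ is not a boundary in $K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
(i) The degree complementary to $(n-1)c$ is $c-n$. By Lemmas~\ref{lem:low} and~\ref{lem:detect} with $r=n-1$, every nonzero $\alpha\in H_{p,c-n}$ satisfies $\alpha\,(y\zeta_1)\cdots(y\zeta_{n-1})\ne0$ in the top degree, for a suitable linear form $y$. Each $y\zeta_a$ lies in the lowest strand.

(ii) Strand $q$ vanishes unless $qc\le n(c-1)$. In view of (i), only the case $n=4$, $q=2$ remains. Let $\alpha\in H_{p,2c-4}$ be nonzero. By Lemma~\ref{lem:low} or Lemma~\ref{lem:quartic}, it is detected in codimension $2$. So $\alpha\gamma\zeta_1\zeta_2$ is a top class, where $\gamma$ is a cycle of coefficient degree $2$ in two variables.

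In two variables the module $Z_1$ of $1$-cycles is free, with a basis of coefficient degree $1$. The natural map from $\ext^tZ_1$ to the module of $t$-cycles is a map of reflexive modules which is bijective away from the origin. So it is an isomorphism. Therefore $\gamma$ is a sum of products $\gamma_1\gamma_2$ of cycles of coefficient degree $1$. For one of these, $\alpha\,(\gamma_1\zeta_1)(\gamma_2\zeta_2)$ is a top class, and both $\gamma_a\zeta_a$ lie in the lowest strand.
\end{proof}

\section{A cycle outside the Bruns--Conca--R\"omer subalgebra}

In this section we prove Theorem~\ref{thm:BCR}. Setting variables to zero reduces it to the case $n=5$. Since $c>2$, the space $H_{9,2}$ is the space of cycles in $K_{9,2}$.

Identify $f\otimes w_1\wedge\dots\wedge w_p$ with the function $f(P_0)\det(w_i(P_k))$ of points $P_0,\dots,P_p\in V^*$. Then $K_{p,j}$ consists of the polynomial functions that have degree $j$ in $P_0$, have degree $c$ in each of $P_1,\dots,P_p$, and are alternating in $P_1,\dots,P_p$. The cycles are the functions that vanish when $P_0=P_1$. Let $L\subset V^*$ be the subspace $x_3=x_4=x_5=0$.

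\begin{Lemma}\label{lem:vanish}
Every element of $K_{9,2}$ in the subalgebra generated by the cycles \eqref{eq:BCR} vanishes when $P_1,\dots,P_4\in L$.
\end{Lemma}

\begin{proof}
A cycle \eqref{eq:BCR} with $e=1$ is alternating in $t+1$ linear forms, so it vanishes for $t>4$. Products of two such cycles thus have homological degree at most $8$. It remains to consider a single cycle \eqref{eq:BCR} with $e=2$ and $t=9$. As a function, it is a permanent times a determinant:
\[
\per\big(b_i(P_k)\big)_{1\le i,k\le9}\cdot\det\big(a_i(P_k)\big)_{0\le i,k\le9}.
\]
The determinant vanishes, because four points of $L$ impose at most three conditions on quadrics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BCR}]
We construct a cycle that does not have this vanishing property. Put
\[
[kl]=x_1(P_k)x_2(P_l)-x_2(P_k)x_1(P_l).
\]
For $i=3,4,5$, let $u_i$ be the unique linear form in $x_i+\langle x_1,x_2\rangle$ that vanishes at $P_1$ and $P_2$. Define $v_i$ in the same way from $P_3$ and $P_4$. The coefficients of $u_i$ and $v_i$ are rational functions of degree $0$ in each point, with denominators $[12]$ and $[34]$ respectively. Set
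\[
\omega=[12]^3[34]^3\bigwedge_{3\le i\le k\le5}u_iv_k\ \in\ \ext^6S_2 .
\]

We claim that $\omega$ is polynomial in $P_1,\dots,P_4$. For $J\subseteq\{3,4,5\}$, the element $[12]\bigwedge_{i\in J}u_i$ is, up to sign, the contraction of $x_1\wedge x_2\wedge\bigwedge_{i\in J}x_i$ with $P_1$ and $P_2$. It is therefore polynomial. Grouping the six factors of $\omega$ into three groups according to $k$, we see that $\omega$ has no pole along $[12]=0$. Grouping according to $i$ shows the same for $[34]=0$, and the claim follows.

Evaluate $\omega$, as a determinant, at the six points $P_0,P_5,\dots,P_9$, and put
\[
F(P_0;P_1,\dots,P_9)=\omega(P_0,P_5,\dots,P_9)\prod_{k=1}^4x_1(P_k)^{c-3}\prod_{k=5}^9x_3(P_k)^{c-2}.
\]
This has degree $2$ in $P_0$ and degree $c$ in each other point. It vanishes when $P_0=P_k$ for any $k\geq 1$. Indeed, for $k\le4$ all six quadrics vanish at $P_k$, and for $k\ge5$ the determinant has two equal columns. Hence
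\[
z=\sum_{\sigma\in\Symm_9}\sgn(\sigma)\,F(P_0;P_{\sigma(1)},\dots,P_{\sigma(9)})
\]
is a cycle in $K_{9,2}$.

Now let $P_1,\dots,P_4$ be general points of $L$, and let the other points be general in $V^*$. Because of the factors $x_3^{c-2}$, only the permutations in $\Symm_4\times\Symm_5$ contribute to $z$. For these we have $u_i=v_i=x_i$. The determinant of the six quadratic monomials in $x_3,x_4,x_5$ at six general points is nonzero. So the value of $z$ is a nonzero multiple of
\[
[12]^3[34]^3-[13]^3[24]^3+[14]^3[23]^3=-3\,[12][34][13][24][14][23],
\]
where the equality follows from the Pl\"ucker relation. This is nonzero, and Lemma~\ref{lem:vanish} completes the proof.
\end{proof}

\begin{thebibliography}{BDGMS}

\bibitem[BDGMS]{BDGMS} A.~Boocher, A.~D'Al\`i, E.~Grifo, J.~Monta\~no and A.~Sammartano, \emph{Edge ideals and DG algebra resolutions}, Matematiche (Catania) \textbf{70} (2015).

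\bibitem[BCR]{BCR} W.~Bruns, A.~Conca and T.~R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011); arXiv:0902.2431.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CKR]{CKR} A.~Conca, L.~Katth\"an and V.~Reiner, \emph{The Koszul homology algebra of the second Veronese is generated by the lowest strand}, J. Algebra \textbf{571} (2021); arXiv:1710.04293.

\bibitem[DW]{DW} X.~Dong and M.~L.~Wachs, \emph{Combinatorial Laplacian of the matching complex}, Electron. J. Combin. \textbf{9} (2002).

\bibitem[EEL]{EEL} L.~Ein, D.~Erman and R.~Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016); arXiv:1501.01612.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012).

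\bibitem[FH]{FH} J.~Friedman and P.~Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. \textbf{8} (1998).

\bibitem[G]{G} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by M.~Green and R.~Lazarsfeld, J. Differential Geom. \textbf{19} (1984).

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Residues and zero-cycles on algebraic varieties}, Ann. of Math. \textbf{108} (1978).

\bibitem[K]{K} M.~Kemeny, \emph{Linear syzygies of projective space}, arXiv:2311.03625.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996).

\bibitem[P]{P} J.~Park, \emph{Asymptotic vanishing of syzygies of algebraic varieties}, Comm. Amer. Math. Soc. \textbf{2} (2022).

\bibitem[SVW]{SVW} S.~V~Sam, K.~VandeBogert and J.~Weyman, \emph{Hook algebras and determinantal varieties}, arXiv:2610.12675.

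\end{thebibliography}

\end{document}
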